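\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title{Constant-Round Distributed Domination\\in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a dichotomy for distributed domination on classes of bounded
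merge-width. These include all classes of bounded expansion, bounded
clique-width and bounded twin-width. Either such a class first-order
transduces all powers of paths, or every class that it transduces has a
deterministic constant-factor approximation for minimum dominating set
in a constant number of rounds of the $\LOCAL$ model. The two cases
exclude each other. Thus the classical symmetry-breaking lower bound is
the only obstacle in this setting. In particular, we obtain such
algorithms for graphs of bounded clique-width and for all classes of
structurally bounded expansion. The same method works on every class
that has linear neighborhood complexity and excludes a half graph. This
strictly extends the most general sparse setting known, bounded density
of depth-one minors. The algorithms need no decomposition of the graph
and no bound on its size, and they use identifiers only for comparisons.
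\end{abstract}

\section{Introduction}
\label{sec:introduction}

A set $D$ of vertices dominates a graph $G=(V,E)$ if the closed
neighborhoods of its members cover $V$. We write $\gamma(G)$ for the
least size of such a set. In the $\LOCAL$ model~\cite{Linial}, the graph
is also the communication network. Its vertices have distinct
identifiers and exchange messages of any length in synchronous rounds.
We say that a graph class has a \emph{local approximation} if one
deterministic algorithm finds a dominating set of size $O(\gamma(G))$ in
$O(1)$ rounds on every graph $G$ of the class.

For planar graphs, the best ratio is now known. It went down from
$130$~\cite{LPW} to $11+\eps$~\cite{Heydt} and then to $8+\eps$ in the
work of Wawrzyniak~\cite{Wawrzyniak}. Soon afterwards, the lower bound
$7$ of Hilke et al.~\cite{HLS} was matched~\cite{AS,Picavet,ASW}.

The broader question, named by Heydt et al.~\cite{Heydt} as a main goal
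of the area, is which classes have a local approximation at all. The
planar result was extended to bounded genus~\cite{ASS}, to excluded
topological minors~\cite{CHWW}, to bounded expansion~\cite{KSV}, and
finally to classes with bounded $\nabla_1$, the edge density of
depth-one minors~\cite{Heydt}. All these classes are sparse. The next
sparse condition, bounded arboricity, is too weak~\cite{KMW,DGI}.

Dense classes meet a different obstacle. The \emph{path power} $P_n^k$
has vertices $1,\ldots,n$, and two of them are adjacent if they differ
by at most $k$. No deterministic constant-round algorithm has ratio below
$2k+1$ on these graphs~\cite{AS}, by a symmetry-breaking argument that
goes back to~\cite{CHW,LW}. So the class of all path powers has no local
approximation, although its structure is very simple.

We show that there is no other obstacle among the classes of bounded
\emph{merge-width}. This notion of Dreier and Toru\'nczyk~\cite{DT}
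covers bounded expansion and bounded twin-width, and hence also excluded
minors and bounded clique-width. Any characterization needs some closure
operation, since adding a universal vertex makes domination trivial. We
use the standard one for dense classes. A class $\cC$ \emph{transduces}
a class $\cD$ if the graphs of $\cD$ can be obtained from those of $\cC$
by coloring vertices, redefining the edges by one fixed first-order
formula, and deleting vertices.

\begin{theorem}
\label{thm:main}
For a class $\cC$ of bounded merge-width, the following are equivalent.
\begin{enumerate}[(i)]
\item Every class transduced by $\cC$ has a local approximation.
\item The class $\cC$ does not transduce the class of all path powers.
\end{enumerate}
\end{theorem}

A class has \emph{structurally bounded expansion} if it is transduced by
a class of bounded expansion. Map graphs and fixed powers of planar
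graphs are examples.

\begin{corollary}
\label{cor:classes}
Every class of bounded clique-width and every class of structurally
bounded expansion has a local approximation.
\end{corollary}

Our second theorem uses neither logic nor merge-width. A graph has
\emph{neighborhood complexity at most $c$} if, for every nonempty
$A\subseteq V$, there are at most $c|A|$ different sets $N[v]\cap A$. A
\emph{half graph of order $k$} in $G$ consists of vertices
$a_1,\ldots,a_k,b_1,\ldots,b_k$ such that $a_i\in N[b_j]$ exactly when
$i\le j$.

\begin{theorem}
\label{thm:stable}
For all $c$ and $k$, the class of graphs with neighborhood complexity at
most $c$ and no half graph of order $k$ has a local approximation.
\end{theorem}

\paragraph*{Comparison with the sparse algorithms.}
Classes with bounded $\nabla_1$ have linear neighborhood
complexity~\cite{Gajarsky}. They exclude a biclique, and therefore a half
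graph. So Theorem~\ref{thm:stable} covers every class treated by Heydt
et al.~\cite{Heydt} and by Picavet~\cite{Picavet}. We do not improve
their ratios. Their algorithms rely on the absence of large bicliques,
which leaves only a few candidates to dominate a large common
neighborhood. In a dense graph there can be arbitrarily many candidates,
all almost equally good. Vertices with different views must then agree
on a few of them. To our knowledge, no local approximation was known for
either family in Corollary~\ref{cor:classes}.

\paragraph*{Related work.}
Bonamy et al.~\cite{Bonamy} transfer local approximations to classes
that locally resemble a class already solved. Our proof builds the
algorithm directly, and several of its ingredients have earlier
versions. Picavet~\cite{Picavet} uses sunflowers to simplify domination
constraints in sparse graphs. Lemma~\ref{lem:closure} is a dense
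counterpart of the first-phase lemma of~\cite{LPW,Heydt} and of the
closure lemma of Drange et al.~\cite{Drange}. Majorities along
homogeneous sequences come from stability theory~\cite{Shelah}, and trees
of independent copies are used there to build independent
sequences~\cite{Hanson}. Making different observers agree on one object
is the theme of globally stable learning~\cite{BLM}. Our unavoidable
marks are modeled on the irreducible classes of Ghazi et
al.~\cite{Ghazi}.

\paragraph*{Why repetition gives an algorithm.}
We define a few local operations that turn tuples of vertices into
vertices. A sequence \emph{repeats} if some vertex can be produced both
from a prefix and from the remaining suffix. Two separate groups of
vertices then agree on a common choice. Our structural theorem gives an
auxiliary graph $H$ with $\gamma(H)=O(\gamma(G))$ in which every long
sequence inside a neighborhood repeats. A sequence that fails to repeat
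yields a long chain of linearly ordered columns, and such a chain defines
a path power. A general selection algorithm then turns repetition into
$O(\gamma(H))$ centers, with one close to every vertex. Finally, each
center dominates its own cluster optimally.

Sections~\ref{sec:tame} and~\ref{sec:ladders} prove the structural
theorem. Sections~\ref{sec:algorithm} and~\ref{sec:final} give the
algorithm and its analysis.

\section{Hulls and the structural theorem}
\label{sec:structural}

Graphs are finite, simple and nonempty. We write $B_r(v)$ for the set of
vertices at distance at most $r$ from $v$ in $G$, and $N[v]=B_1(v)$.
Closed neighborhoods in another graph $H$ are written $N_H[v]$. Vertices
are ordered by their identifiers. The \emph{trace} of a set $S$ on a set
$A$ is $S\cap A$.

A \emph{color} is any set of vertices, and colors may overlap. Formulas
are first-order and may use adjacency, equality and finitely many colors.
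Formally, $\cC$ transduces $\cD$ if there is a formula $\varphi(x,y)$
such that each graph of $\cD$ is an induced subgraph of the graph defined
by $\varphi$ on some colored graph of $\cC$. This relation is reflexive
and transitive.

We refer to~\cite{DT} for the definition of merge-width. The proof of
Theorem~\ref{thm:main} needs only two properties. First, a class
transduced by a class of bounded merge-width also has bounded merge-width
\cite[Theorem~1.12 and the discussion after it]{DT}. Second, the graphs
of such a class have neighborhood complexity bounded by a constant
\cite[Theorem~1.5]{BG}. Together they give the following.

\begin{fact}
\label{fact:linear}
Let $\cC$ have bounded merge-width, and let $\varphi(x,y)$ be a formula.
There is a constant $c$ such that, in every colored graph of $\cC$, the
sets $\{y:\varphi(x,y)\}$ with $x\in V$ have at most $c|A|$ traces on
every nonempty set $A$.
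\end{fact}
\begin{proof}
Use $A$ as a new color, and join $x\notin A$ to $y\in A$ when
$\varphi(x,y)$ holds. These graphs form a class transduced by $\cC$, so
the vertices outside $A$ give $O(|A|)$ traces. The vertices of $A$ give
at most $|A|$ more.
\end{proof}

The next objects are given by rules that apply to all graphs of a class.
All constants may depend on the class and the rules, but not on the graph
or its identifiers.

\begin{definition}
A graph $H$ on $V$ is \textbf{local} if its edges join vertices at
bounded distance in $G$, and every vertex $x$ can find $N_H[x]$ in a
constant number of rounds.
\end{definition}

\begin{definition}
A \textbf{hull of range $\rho$} assigns a set $\Phi(A)\subseteq V$ to
each set $A\subseteq V$ so that:
\begin{enumerate}[(i)]
\item $A\subseteq\Phi(A)$, and $A\subseteq A'$ implies
$\Phi(A)\subseteq\Phi(A')$.
\item $|\Phi(A)|\le g(|A|)$ for a fixed nondecreasing function $g$.
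\item Every vertex of $\Phi(A)$ is within distance $\rho$ of $A$ in $G$.
\item $\Phi(A)$ can be computed from the part of $G$ within a constant
distance of $A$.
\end{enumerate}
\end{definition}

\begin{definition}
A sequence $x_1,\ldots,x_m$ of vertices, not necessarily distinct,
\textbf{repeats} under $\Phi$ if there is an index $1\le i<m$ with
\[
 \Phi(\{x_1,\ldots,x_i\})\cap\Phi(\{x_{i+1},\ldots,x_m\})\ne\varnothing.
\]
\end{definition}

Since $\Phi$ is monotone, a sequence repeats whenever one of its
subsequences, or the reverse of one, repeats.

\begin{theorem}
\label{thm:structure}
Let $\cC$ have bounded merge-width, and suppose that it does not
transduce the class of all path powers. Then there are constants $c,p$
and, for the graphs $G\in\cC$, a local graph $H$ and a hull $\Phi$ of
constant range such that:
\begin{enumerate}[(i)]
\item $H$ has neighborhood complexity at most $c$, and
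$\gamma(H)\le c\gamma(G)$.
\item For every $x\in V$, every sequence of $p$ vertices of $N_H[x]$
repeats under $\Phi$.
\end{enumerate}
\end{theorem}

We construct $H$ and prove (i) in Section~\ref{sec:tame}. We construct
$\Phi$ and prove (ii) in Section~\ref{sec:ladders}. Only the second part
uses the assumption on path powers.

\section{Tame sets and the auxiliary graph}
\label{sec:tame}

In this section, $\cC$ has bounded merge-width, $G\in\cC$, and $T\ge3$ is
a fixed integer. Its value is chosen in Section~\ref{sec:ladders}.

A relation is \textbf{definable} if it is given by a formula that does
not depend on $G$. The colors in the formula may depend on $G$. A
partition of $V$ is definable if the relation of lying in the same part
is definable. For example, grouping the vertices by their traces in
Fact~\ref{fact:linear} gives a definable partition with $O(|A|)$ parts.
Colors and partitions appear only in the analysis.

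\begin{lemma}
\label{lem:refine}
The common refinement of two definable partitions $P$ and $Q$ is
definable and has $O(|P|+|Q|)$ parts.
\end{lemma}
\begin{proof}
Definability is clear. Color one representative in each part of $P$, and
use a second color for one representative in each part of $Q$. Relate
every vertex to the representatives of its two parts. By
Fact~\ref{fact:linear}, this relation has $O(|P|+|Q|)$ traces on the set
of all representatives. A trace determines the two representatives up to
their order. So it corresponds to at most two parts of the refinement.
\end{proof}

We also use the packing lemma of Haussler~\cite{Haussler} for set systems
of primal shatter dimension one. See also~\cite{DEG}.

\begin{fact}
\label{fact:packing}
For every $c$ there is $c'$ with the following property. Let
$\mathcal S$ be a family of subsets of a finite set $\Omega$ with at most
$c|A|$ traces on every nonempty $A\subseteq\Omega$. If any two members of
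$\mathcal S$ differ in at least $\delta\ge1$ points, then
$|\mathcal S|\le1+c'|\Omega|/\delta$.
\end{fact}

\begin{definition}
A vertex $b$ is a \textbf{separator} of two vertices $a,a'$ if
\[
 \min\{\dist(a,b),T\}\ne\min\{\dist(a',b),T\}.
\]
\end{definition}

For any third vertex $r$, a separator of $a,a'$ is a separator of $a,r$
or of $a',r$. Two vertices may have many separators. The next lemma finds
a pair whose separators occupy only a few parts of a given partition.

\begin{lemma}
\label{lem:twins}
For every definable partition $P$ there is a constant $K_P\ge1$ with the
following property. Every set $Z\subseteq V$ with $|Z|\ge(K_P+1)|P|$
contains two distinct vertices that lie in the same part and whose
separators meet at most $K_P$ parts.
\end{lemma}
\begin{proof}
Let $|Z|\ge(K_P+1)|P|$, where $K_P$ is chosen below. The hidden constants
in this proof do not depend on $K_P$. Refine $P$ by the traces
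$B_t(b)\cap Z$ for all $t<T$. By Fact~\ref{fact:linear} and
Lemma~\ref{lem:refine}, the result has $O(|Z|)$ parts. Let $R$ contain
one vertex from each. Every separator of two vertices of $Z$ has a
representative in $R$ that also separates them and lies in the same part
of $P$.

Let $\Omega$ be the disjoint union of $R\times\{0,\ldots,T-1\}$ and
$P\times\{0,\ldots,K_P\}$. Then $|\Omega|=O(|Z|)$. For $a\in Z$, define
the subset
\[
 S_a=\{(b,t):\dist(a,b)\le t\}\cup\{(X,i):a\in X\}
\]
of $\Omega$. Fix $m\ge1$ points of $\Omega$. They involve at most $m$
vertices of $R$ and at most $m$ parts of $P$. The trace of $S_a$ on these
points is determined by the traces of the $T$ balls around $a$ on those
vertices, and by which of those parts, if any, contains $a$. This is a
common refinement of $T+1$ definable partitions with $O(m)$ parts each.
So there are $O(m)$ traces, by Lemma~\ref{lem:refine}.

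Suppose that $S_a$ and $S_{a'}$ differ in more than $K_P$ points for all
distinct $a,a'\in Z$. Fact~\ref{fact:packing} gives
$|Z|\le1+O(|Z|)/(K_P+1)$. Since $|Z|\ge2$, this is false for a large
enough constant $K_P$. Hence some pair differs in at most $K_P$ points.
This pair lies in one part of $P$, and it has at most $K_P$ separators in
$R$. Its separators therefore meet at most $K_P$ parts.
\end{proof}

Fix a minimum dominating set $D$. Let $P_0$ group the vertices $v$ by the
trace $N[v]\cap D$. This partition is definable and has $O(\gamma(G))$
parts. Each part lies in the closed neighborhood of a vertex of $D$. Put
$K=2K_{P_0}$. This constant depends only on $\cC$ and $T$.

\begin{definition}
A set $Y$ is \textbf{tame} if it lies in one closed neighborhood, and
some set of at most $K$ vertices dominates all separators of all pairs in
$Y$.
\end{definition}

This definition does not mention $D$, and it can be checked within a
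constant distance of $Y$. Subsets of tame sets are tame.

\begin{lemma}
\label{lem:tame-partition}
There is a definable partition of $V$ into $O(\gamma(G))$ tame sets.
\end{lemma}
\begin{proof}
Let $\Lambda(a,a')$ be the set of parts of $P_0$ that contain a separator
of $a,a'$. Call $a,a'$ \emph{close} if they lie in the same part of $P_0$
and $|\Lambda(a,a')|\le K_{P_0}$. This relation is definable. Choose a
maximal set $R$ in which no two distinct vertices are close. Every vertex
is close to a member of $R$, and $|R|=O(\gamma(G))$ by
Lemma~\ref{lem:twins}.

Let $P_1$ group the vertices by the set of members of $R$ close to them.
This definable partition refines $P_0$ and has $O(\gamma(G))$ parts.
Color one representative in each part, and let $r(a)$ be the
representative of the part of $a$. The vertices $a$ and $r(a)$ are close
to a common member of $R$. Hence $|\Lambda(a,r(a))|\le K$.

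The relation ``the $P_0$-part of $y$ belongs to $\Lambda(a,r(a))$'' is
definable in $a$ and $y$. Apply Fact~\ref{fact:linear} to a set of
representatives of $P_0$. It shows that $\Lambda(a,r(a))$ takes
$O(\gamma(G))$ values. Refine $P_1$ by this value. By
Lemma~\ref{lem:refine}, we get a definable partition with $O(\gamma(G))$
parts.

Let $Y$ be one of them. It lies in a part of $P_0$, and so in a closed
neighborhood. All $a\in Y$ have the same $r(a)$ and the same set
$\Lambda(a,r(a))$. Every separator of a pair in $Y$ therefore lies in one
of at most $K$ fixed parts of $P_0$. One vertex of $D$ dominates each of
these parts.
\end{proof}

Let $P$ be this partition, and put $K'=K_P$.

\begin{definition}
The \textbf{auxiliary graph} $H$ has vertex set $V$. Distinct vertices
$a,a'$ are adjacent in $H$ if $\dist(a,a')\le2$ and their separators can
be covered by at most $K'$ tame sets.
\end{definition}

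\begin{proposition}
\label{prop:auxiliary}
The graph $H$ is local, its neighborhood complexity is bounded by a
constant, and $\gamma(H)=O(\gamma(G))$.
\end{proposition}
\begin{proof}
The separators of $a,a'$ lie in $B_T(a)\cup B_T(a')$, and the covering
sets can be restricted to this union. Thus $H$ is local.

Every tame set is contained in a set of the form
\[
 \{v\in N[x]:\text{all separators of $v,y$ lie in }
 N[x_1]\cup\cdots\cup N[x_K]\},
\]
and every set of this form is tame. So adjacency in $H$ is definable, by
quantifying over $K'$ tuples $(x,y,x_1,\ldots,x_K)$.
Fact~\ref{fact:linear} bounds the neighborhood complexity.

By Lemma~\ref{lem:twins} for $P$, every set of $(K'+1)|P|$ vertices
contains an edge of $H$. A maximal independent set of $H$ thus has size
$O(\gamma(G))$, and it dominates $H$.
\end{proof}

\section{Ladders and repeating sequences}
\label{sec:ladders}

We first show that a homogeneous sequence either has a constant majority
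or carries a linear order. Many such orders in a row form a ladder, which
we can exclude. This gives repetition in tame sets, and then in
neighborhoods of $H$.

\subsection{Majorities and ordered sequences}
\label{sec:majority}

This subsection applies to any graph. Fix an integer $k\ge2$ and a radius
$e\in\{1,2\}$. A vertex $v$ is \textbf{near} $x$ if $\dist(v,x)\le e$.

\begin{definition}
The \textbf{pattern} of $v$ on a sequence is the binary word with ones at
the terms near $v$. The vertex $v$ \textbf{cuts} the sequence if its
pattern has at least $2k$ ones and at least $2k$ zeros. A sequence is
\textbf{uniform} if all its $k$-term subsequences have the same set of
patterns.
\end{definition}

\begin{definition}
A \textbf{block} is a sequence of $4k-1$ vertices. The \textbf{majority}
$M(I)$ of a block $I$ is the set of vertices near at least $2k$ of its
terms.
\end{definition}

\begin{definition}
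A sequence $x_1,\ldots,x_k$ is \textbf{ordered} if there are
\textbf{witnesses} $w_1,\ldots,w_k$ for which one of two alternatives
holds. Either $w_i$ is near $x_j$ exactly when $j\le i$, or $w_i$ is near
$x_j$ exactly when $j\ge i$.
\end{definition}

\begin{lemma}
\label{lem:majority}
Let $\sigma$ be a sequence of vertices.
\begin{enumerate}[(i)]
\item If two blocks $I,J$ are subsequences of $\sigma$, then every vertex
of $M(I)\mathbin\triangle M(J)$ cuts $\sigma$.
\item If $\sigma$ is uniform and some vertex cuts it, then its first $k$
terms are ordered.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of $M(I)\setminus M(J)$ has at least $2k$ ones on $I$ and at
least $2k$ zeros on $J$. This proves (i).

For (ii), read the pattern of a cutting vertex until one symbol has
appeared $k$ times. The other symbol still has more than $k$ occurrences
left. So the pattern has a subsequence $1^k0^k$ or $0^k1^k$. In the first
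case, each word $1^i0^{k-i}$ with $1\le i\le k$ is a pattern on some $k$
terms. By uniformity, it is also the pattern of some vertex $w_i$ on the
first $k$ terms. In the second case, use the words $0^{i-1}1^{k-i+1}$.
\end{proof}

\subsection{Excluding a ladder}

For the rest of this section, let $e=2$ and let $\cC$ be as in
Theorem~\ref{thm:structure}.

\begin{definition}
\label{def:ladder}
A \textbf{ladder} of height $k$ and length $L$ consists of distinct
vertices $b_{t,i}$, for $1\le t\le L$ and $1\le i\le k$, such that:
\begin{enumerate}[(i)]
\item Every \textbf{column} $b_{t,1},\ldots,b_{t,k}$ is ordered.
\item For every $t<L$, all pairs $b_{t,i}b_{t+1,i}$ are edges. Moreover,
either there is no edge $b_{t,j}b_{t+1,i}$ with $j<i$, or there is none
with $j>i$.
\item $\dist(b_{t,i},b_{t',j})\ge|t-t'|-4$ for all $t,t',i,j$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:ladder}
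There are $k,L\ge2$ such that no graph of $\cC$ has a ladder of height
$k$ and length $L$.
\end{lemma}
\begin{proof}
We show that one formula defines $P_{kL}^k$ on the vertices of any ladder
of height $k$ and length $L$. Every path power is an induced subgraph of
such a graph, so the lemma follows.

Color the ladder vertices by their column number modulo $10$. Use ten
further colors in the same way for the witnesses of the columns. Two more
colors on each ladder vertex record which alternative holds for the order
of its column and for the edges to the previous column.

Let $x$ be in column $t$. Let $W(x)$ be the set of vertices near $x$ that
have the witness color of $t$. A witness of column $t'$ is near some
vertex of that column. If it is also near $x$, then $|t-t'|\le8$ by
(iii). Thus $W(x)$ contains only witnesses of column $t$. Within one
column, the sets $W(x)$ are nonempty and form a strict chain. For
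different columns of the same color, they are disjoint. Hence we can
define when two vertices share a column, and we can compare their row
numbers in that case.

Now let $y=b_{t+1,i}$. By (iii), a ladder neighbor of $y$ with the color
of column $t$ lies in column $t$. By (ii), the vertex $b_{t,i}$ is the
first or the last of these neighbors, and the colors of $y$ tell us
which. A vertex in column $1$ has no ladder neighbor of the preceding
color. So the map $b_{t+1,i}\mapsto b_{t,i}$ is definable.

Join any two vertices in the same column, and join $b_{t,j}$ to
$b_{t+1,i}$ when $i\le j$. This relation is definable. After numbering
$b_{t,i}$ as $(t-1)k+i$, it is the edge relation of $P_{kL}^k$.
\end{proof}

Fix such $k$ and $L$, and use $T=2L$ in Section~\ref{sec:tame}. By
Fact~\ref{fact:linear}, there is a constant $c_2$ such that every
sequence of $m\ge1$ vertices has at most $c_2m$ patterns. Deleting rows
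from a ladder leaves a ladder. We may therefore increase $k$ and assume
that $k>2c_2$.

\subsection{Repetition in tame sets}

For vertices $a,a'$, consider the shortest paths of length $T-1$ that
start at $a$ and end outside $B_{T-1}(a')$. Let $\pi(a,a')$ be the
lexicographically first one, if there is any. For $0\le t<T$, let
$\pi_t(a,a')$ be its vertex at distance $t$ from $a$.

\begin{lemma}
\label{lem:path}
If $\dist(a,a')\le2$ and $B_T(a)\not\subseteq B_T(a')$, then $\pi(a,a')$
exists and all its vertices are separators of $a,a'$.
\end{lemma}
\begin{proof}
Take $z\in B_T(a)\setminus B_T(a')$. Then $\dist(a,z)$ is $T-1$ or $T$.
The first $T-1$ edges of a shortest path from $a$ to $z$ end within
distance one of $z$, and so outside $B_{T-1}(a')$. Thus $\pi(a,a')$
exists. Its vertex $\pi_t(a,a')$ has distance $t$ from $a$ and distance
at least $T-(T-1-t)=t+1$ from $a'$.
\end{proof}

We use the following operations. Each gives no result when the required
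object does not exist.
\begin{enumerate}[(O1)]
\item From a vertex $a$, produce the smallest $v$ with $B_T(v)=B_T(a)$.
\item From a pair $a,a'$, produce the vertices of $\pi(a,a')$.
\item From a block $I$, produce the smallest vertex of $M(I)$.
\item From blocks $I,J$, produce the smallest vertex of
$M(I)\mathbin\triangle M(J)$.
\end{enumerate}
Let $\Phi_1(A)$ consist of $A$ and all results of these operations with
arguments in $A$. Put $\Phi_{j+1}(A)=\Phi_1(\Phi_j(A))$. Every result is
within distance $T$ of an argument. Hence $\Phi_j$ is a hull of range
$jT$.

\begin{proposition}
\label{prop:tame-repeat}
There is a constant $p_1$ such that every sequence of $p_1$ vertices of a
tame set repeats under $\Phi_2$.
\end{proposition}
\begin{proof}
Let $y_1,y_2,\ldots$ be a long sequence in a tame set, and suppose that
it does not repeat. We construct a ladder of height $k$ and length $L$.

By (O1), the balls $B_T(y_i)$ are pairwise different. By Ramsey's theorem
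we may pass to a long subsequence, reversed if necessary, with
$B_T(y_i)\not\subseteq B_T(y_j)$ for all $i<j$. Write $\pi_t(i,j)$ for
$\pi_t(y_i,y_j)$. By Lemma~\ref{lem:path} and tameness, one set of at
most $K$ vertices dominates all these path vertices. Color the increasing
tuples of indices as follows.
\begin{itemize}
\item The color of $(i,j)$ gives, for each $t$, the first of these
dominators that dominates $\pi_t(i,j)$.
\item The color of $(i,j,i',j')$ gives all equalities and adjacencies
between the vertices $\pi_t(i,j)$ and the vertices $\pi_{t'}(i',j')$.
\item The color of $(i_1,\ldots,i_{2k})$ gives, for each $t$, the set of
patterns on $\pi_t(i_1,i_2),\ldots,\pi_t(i_{2k-1},i_{2k})$.
\end{itemize}
The number of colors depends only on $K,T,k$. If $p_1$ is large enough,
Ramsey's theorem leaves $16k$ terms on which all three colorings are
constant. Number them from $1$ to $16k$, and put
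\[
 b_{t,i}=\pi_t(2i-1,2i)\qquad(0\le t<T,\ 1\le i\le8k).
\]

\emph{The columns are ordered.}
Fix $t$. The sequence $b_{t,1},\ldots,b_{t,8k}$ is uniform, and one
vertex dominates all its terms. Let $I$ and $J$ consist of its first and
its last $4k-1$ terms. Both $M(I)$ and $M(J)$ contain that dominator. If
they were equal, (O2) and (O3) would produce the same vertex from
$y_1,\ldots,y_{8k}$ and from $y_{8k+1},\ldots,y_{16k}$. So they differ.
By Lemma~\ref{lem:majority}, the sequence $b_{t,1},\ldots,b_{t,k}$ is
ordered.

\emph{The vertices are distinct and spread out.}
Vertices with the same index $i$ lie on one path. If $b_{t,i}=b_{t',j}$
with $i<j$, the second coloring gives $b_{t,1}=b_{t',3}=b_{t,2}$. This is
impossible in an ordered sequence. Every $y_i$ is within distance two of
$y_1$, so $|\dist(y_1,b_{t,i})-t|\le2$. This gives condition (iii) of
Definition~\ref{def:ladder}.

\emph{At most one link is full.}
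For $t<T-1$, call link $t$ \emph{full} if $\pi_t(i,j)$ is adjacent to
$\pi_{t+1}(i',j')$ whenever $j<i'$ and whenever $j'<i$. If it is not
full, then by the second coloring one of these two cases has no edge at
all. Condition (ii) then holds between columns $t$ and $t+1$.

Suppose that links $t<t'$ are both full. Start at $y_2$ and follow
$\pi(y_2,y_3)$ to position $t$. Step to position $t+1$ of $\pi(y_4,y_5)$
and follow this path to position $t'$. Then step to position $t'+1$ of
$\pi(y_1,y_2)$ and follow it to its end. This walk has length $T-1$. But
$\pi(y_1,y_2)$ ends outside $B_{T-1}(y_2)$, a contradiction.

There are $T=2L$ columns, so some $L$ consecutive columns have no full
link between them. Their first $k$ rows form a ladder, contrary to the
choice of $k$ and $L$.
\end{proof}

\subsection{The general structural theorem}

A neighborhood of $H$ need not be tame. However, if the majorities along
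a sequence in it keep changing, then the vertices responsible for the
changes lie in a few tame sets.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (i) is Proposition~\ref{prop:auxiliary}. For (ii), let
$\Phi=\Phi_3$ and take a long sequence in $N_H[x]$. By Ramsey's theorem,
we may assume that it is uniform. Call its first $k$ and last $k$ terms
\emph{outer}. Among the other terms, choose consecutive disjoint blocks
\[
 I_1,J_1,I_2,J_2,\ldots,I_m,J_m,\qquad m=2kK'p_1.
\]
The vertex $x$ is near every term, so all their majorities are nonempty.
If $M(I_i)=M(J_i)$ for some $i$, the sequence repeats by (O3). Otherwise,
let $z_i$ be the result of (O4) for $I_i,J_i$. Its pattern has at least
$2k$ ones and $2k$ zeros on these two blocks.

Suppose that $z_i$ is near no outer term. Its pattern then contains
$0^k1^k0^k$. By uniformity, every word of length $k$ whose ones form a
nonempty interval is a pattern on the first $k$ terms. There are
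$k(k+1)/2>c_2k$ such words, a contradiction. Exchanging zeros and ones
shows that $z_i$ is not near all outer terms either.

Thus there is an outer term $a$ such that $z_i$ is near exactly one of
$a$ and $x$. Since $T\ge3$, the vertex $z_i$ is a separator of $a,x$. By
the definition of $H$, the separators of all $2k$ such pairs are covered
by $2kK'$ tame sets. So one tame set contains $z_i$ for $p_1$ indices
$i$. By Proposition~\ref{prop:tame-repeat}, the sequence
$z_1,\ldots,z_m$ repeats under $\Phi_2$. Each $z_i$ is produced from
$I_i,J_i$ by one operation. Hence the original sequence repeats under
$\Phi_3$.
\end{proof}

\section{The constant-round selection algorithm}
\label{sec:algorithm}

This section does not use merge-width. Its result serves both main
theorems.

\begin{theorem}
\label{thm:selection}
Let $H$ be a local graph with neighborhood complexity at most $c$, and
let $\Phi$ be a hull of range $\rho$. Suppose that, for every $x$, every
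sequence of $p$ vertices of $N_H[x]$ repeats under $\Phi$. Then a
deterministic constant-round algorithm finds a set $Z$ of size
$O(\gamma(H))$ such that every vertex is within distance $\rho$ of $Z$ in
$G$.
\end{theorem}

We may assume that $c$ and the values of the size bound $g$ of the hull
are integers. Put
\[
 C=4c+1,\qquad q=g(p)+1,\qquad s=g(q^p),\qquad u=qs,\qquad m=s!\,u^s.
\]

\subsection{Configurations and marks}

We use repetition to define a measure of progress that takes a bounded
number of values.

\begin{definition}
A \textbf{configuration} of height $0$ is a set with one vertex. A
configuration of height $h+1$ is a union of $q$ configurations of height
$h$ whose hulls are pairwise disjoint.
\end{definition}

\begin{lemma}
\label{lem:height}
No set $N_H[x]$ contains a configuration of height $p-1$ or more.
\end{lemma}
\begin{proof}
It suffices to exclude a configuration $X_1$ of height $p-1$. We choose
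configurations $X_1\supseteq\cdots\supseteq X_p$ and vertices
$x_i\in X_i$, where $X_i$ has height $p-i$. Given $X_i$, choose any
$x_i\in X_i$. If $i<p$, then $X_i$ is a union of $q$ configurations with
disjoint hulls. The set $\Phi(\{x_1,\ldots,x_i\})$ has fewer than $q$
vertices, so it misses one of these hulls. Let $X_{i+1}$ be the
corresponding configuration. All later vertices lie in $X_{i+1}$. Hence
$x_1,\ldots,x_p$ does not repeat, a contradiction.
\end{proof}

In particular, every configuration in $N_H[x]$ has a hull of size at
most $s$.

\begin{definition}
\label{def:mark}
Let $Y\subseteq N_H[x]$ for some $x$. A \textbf{mark} of $Y$ is a pair
$(h,S)$, with $\varnothing\ne S\subseteq V$, that has the following
property. For every $F\subseteq V$ with $|F|\le u$, there is a
configuration $X\subseteq Y$ of height $h$ such that
\begin{equation}
\label{eq:mark}
 \Phi(X)\cap F\subseteq S\subseteq\Phi(X).
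\end{equation}
The \textbf{index} of the mark is $hs+s-|S|$.
\end{definition}

All indices lie in $\{0,\ldots,ps-1\}$, and the index determines $h$ and
$|S|$. A mark of a subset of $Y$ is also a mark of $Y$. Every
configuration $X\subseteq Y$ of height $h$ gives the mark $(h,\Phi(X))$.
So only the empty set has no marks.

\begin{lemma}
\label{lem:marks}
If $Y$ has no mark of index greater than $i$, then it has at most $m$
marks of index $i$.
\end{lemma}
\begin{proof}
Suppose that there are more. They all have the same height $h$, and their
sets have the same size, at most $s$. By the sunflower lemma of Erd\H{o}s
and Rado~\cite{ER}, there are $u+1$ of these sets $S_0,\ldots,S_u$ whose
pairwise intersections all equal one smaller set $S$.

Let $|F|\le u$. One of the disjoint sets $S_j\setminus S$ misses $F$.
Choose a configuration $X$ for the mark $(h,S_j)$ and the set $F$. Then
$X$ also satisfies \eqref{eq:mark} with $S$. If $S\ne\varnothing$, this
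shows that $(h,S)$ is a mark of greater index.

If $S=\varnothing$, then every set of at most $u$ vertices is avoided by
the hull of some configuration of height $h$ in $Y$. Since $u=qs$, we can
choose $q$ such configurations one by one, with pairwise disjoint hulls.
Their union has height $h+1$, and it gives a mark of greater index.
\end{proof}

\subsection{The phases}

Define constants $t_{ps},\ldots,t_0$ by
\[
 t_{ps}=1,\qquad t_i=t_{i+1}\,(Ct_{i+1})^{mt_{i+1}}.
\]
The algorithm starts with $Z=\varnothing$. At any time, $U$ is the set of
vertices at distance greater than $\rho$ from $Z$, and
$Y_x=U\cap N_H[x]$. Phase $i$ is run for $i=ps-1,\ldots,0$ in this order.
It has three steps.
\begin{enumerate}[{Step} 1.]
\item Every vertex $x$ finds the marks of $Y_x$ of index $i$. Such a mark
is \textbf{unavoidable} if, for every partition of $Y_x$ into at most
$Ct_{i+1}$ parts, it is a mark of one of the parts.
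\item For each unavoidable mark $(h,S)$, the vertex $x$ adds the smallest
vertex of $S$ to $Z$.
\item The set $U$ is updated.
\end{enumerate}
The marks depend only on $Y_x$ and the hulls of its subsets, because only
$F\cap\Phi(Y_x)$ matters in \eqref{eq:mark}. So each phase takes a
constant number of rounds.

\subsection{The analysis}

The first lemma lets us charge the choices of all vertices to a small
set. The algorithm does not compute this set.

\begin{lemma}
\label{lem:closure}
There is a set $D^+$ with $|D^+|\le(2c^2+1)\gamma(H)$ such that every set
$N_H[x]$ is covered by at most $C$ sets $N_H[d]$ with $d\in D^+$.
\end{lemma}
\begin{proof}
Let $D$ be a minimum dominating set of $H$, and start with $W=D$. Group
the vertices $v$ by the trace $N_H[v]\cap W$. Say that $x$ \emph{splits}
a group if $N_H[x]$ meets it without containing it. While some vertex
splits more than $2c$ groups, add it to $W$. After $j$ additions, the
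number of groups is more than $2cj$ and at most $c(|D|+j)$. So the
process stops with $|W|\le2|D|$.

Let $A$ contain one vertex from each final group. Then $|A|\le2c|D|$. For
each trace $N_H[x]\cap A$, choose one vertex with that trace. Let $D^+$
consist of $D$ and these at most $2c^2|D|$ vertices.

Given $x$, let $x'\in D^+$ have the same trace on $A$. A group that meets
$N_H[x]$ and is split by neither $x$ nor $x'$ lies in $N_H[x']$. At most
$4c$ groups are split by $x$ or $x'$. Each of them lies in $N_H[d]$ for
some $d\in D$, since $D\subseteq W$ dominates $H$.
\end{proof}

Say that \textbf{condition $j$} holds if every set $Y_x$ has a partition
into at most $t_j$ parts, none of which has a mark of index $j$ or more.
Condition $ps$ holds at the start.

\begin{lemma}
\label{lem:phase}
Suppose that condition $i+1$ holds before phase $i$. Then the phase adds
at most $mt_{i+1}|D^+|$ vertices to $Z$, and condition $i$ holds after
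it.
\end{lemma}
\begin{proof}
All sets $Y_x$ in this proof refer to the start of the phase. For each
$x$, fix a partition $\Pi_x$ of $Y_x$ given by condition $i+1$. Let
$\mathcal M_x$ be the set of all marks of index $i$ of its parts.
Lemma~\ref{lem:marks} gives $|\mathcal M_x|\le mt_{i+1}$.

By Lemma~\ref{lem:closure}, the set $Y_x$ is covered by at most $C$ sets
$Y_d$ with $d\in D^+$. So $Y_x$ has a partition into at most $Ct_{i+1}$
parts, each contained in a part of such a partition $\Pi_d$. Every
unavoidable mark of $Y_x$ is a mark of one of these parts. It therefore
belongs to $\bigcup_{d\in D^+}\mathcal M_d$. The vertex added in Step~2
depends only on the mark. This proves the size bound.

Now fix $x$. For each mark in $\mathcal M_x$ that is not unavoidable,
choose a partition of $Y_x$ into at most $Ct_{i+1}$ parts, none of which
has this mark. The common refinement of these partitions and $\Pi_x$ has
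at most $t_i$ parts. Remove from it the vertices that leave $U$ in this
phase. We claim that the resulting partition satisfies condition $i$.

Suppose that one of its parts $Y$ has a mark $(h,S)$ of index at least
$i$. Since $Y$ lies in a part of $\Pi_x$, the index is $i$ and the mark
belongs to $\mathcal M_x$. By the choice of the refinement, the mark is
unavoidable. So a vertex $z\in S$ was added to $Z$. By \eqref{eq:mark},
there is a configuration $X\subseteq Y$ with $z\in\Phi(X)$. Some vertex
of $X$ is then within distance $\rho$ of $z$. This vertex has left $U$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
By Lemmas~\ref{lem:closure} and~\ref{lem:phase}, the final set satisfies
\[
 |Z|\le(2c^2+1)\,m\,(t_1+\cdots+t_{ps})\,\gamma(H),
\]
and condition $0$ holds at the end. Every nonempty set has a mark, so all
sets $Y_x$ are empty. Hence $U=\varnothing$.
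\end{proof}

\section{The last phase and the approximation guarantees}
\label{sec:final}

\subsection{Classes without large half graphs}

Here a hull of range one is enough, and the selected set already
dominates.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $k\ge2$. Use Section~\ref{sec:majority} with $e=1$.
Let $\Phi(A)$ consist of $A$ and the smallest vertices of all nonempty
majorities of blocks in $A$. This is a hull of range one.

By Ramsey's theorem, every long enough sequence in $N[x]$ has a uniform
subsequence made of two consecutive blocks $I,J$. An ordered sequence and
its witnesses would form a half graph of order $k$. So
Lemma~\ref{lem:majority} gives $M(I)=M(J)$. This set contains $x$, and
hence the sequence repeats. Theorem~\ref{thm:selection} with $H=G$ and
$\rho=1$ gives a dominating set of size $O(\gamma(G))$.
\end{proof}

\subsection{Classes of bounded merge-width}

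When the range is larger, one more phase is needed.

\begin{lemma}
\label{lem:last}
Let $\cC$ have bounded merge-width, and fix $\rho$. Suppose that a set
$Z$ is given in $G\in\cC$, and every vertex is within distance $\rho$ of
$Z$. Then a dominating set of size $O(|Z|+\gamma(G))$ can be found
deterministically in a constant number of rounds.
\end{lemma}
\begin{proof}
Every vertex $v$ joins the cluster of the smallest member of
$B_\rho(v)\cap Z$. Every $z\in Z$ learns its cluster and the neighbors of
the cluster. It selects a smallest set of vertices of $G$ that dominates
the cluster. The union of these sets dominates $G$.

Let $D$ be a minimum dominating set. Group the vertices $v$ by the pair
of traces $B_\rho(v)\cap Z$ and $N[v]\cap D$. By Fact~\ref{fact:linear}
and Lemma~\ref{lem:refine}, there are $O(|Z|+|D|)$ groups. Every cluster
is a union of groups, and one vertex of $D$ dominates each group. So the
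output has at most as many vertices as there are groups.
\end{proof}

For the converse, we use the known lower bound \cite[Theorem~8.7]{AS}.

\begin{fact}
\label{fact:lower}
For every $k\ge1$, no deterministic constant-round $\LOCAL$ algorithm has
approximation ratio below $2k+1$ on the $k$th powers of paths.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:lower}, the class of all path powers has no local
approximation. So (i) implies (ii).

Assume (ii), and let $\cC$ transduce $\cD$. Then $\cD$ has bounded
merge-width. By transitivity, it does not transduce all path powers.
Apply Theorems~\ref{thm:structure} and~\ref{thm:selection} to $\cD$. On
$G\in\cD$, they give a set $Z$ of size $O(\gamma(G))$ within a constant
distance of every vertex. Lemma~\ref{lem:last} turns it into a dominating
set of size $O(\gamma(G))$.
\end{proof}

The algorithm runs in the graph of $\cD$ itself. It has no access to the
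colored graph of $\cC$ from which that graph was obtained.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Classes of bounded clique-width and classes of bounded expansion have
bounded merge-width~\cite{DT}. We check condition (ii) of
Theorem~\ref{thm:main} for both. Transductions preserve bounded
clique-width~\cite{CE}, and path powers have unbounded
clique-width~\cite{HMPR}. A class transduced by a class of bounded
expansion excludes a half graph~\cite{AA}, while $P_{2k}^k$ has a half
graph of order $k$. Condition (i) now gives both claims.
\end{proof}

\section{Scope and further questions}
\label{sec:discussion}

Our constants come from Ramsey's theorem and from the recursion for
$t_i$, and they are very large. The best ratio on graphs of a given
clique-width remains open. The algorithms also use long messages.

Theorem~\ref{thm:main} classifies a class together with everything it
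transduces. A single class can transduce all path powers and still have a
local approximation, for example if its graphs have bounded diameter. A
characterization by forbidden induced subgraphs would be finer. We also
do not know whether $O(\log^*n)$ rounds give a constant ratio on every
class of bounded merge-width.

\subsection{A consequence for distance domination}

A distance-$r$ dominating set of $G$ is a dominating set of the power
$G^r$. For fixed $r$, taking this power is a transduction, and one round
in $G^r$ takes $r$ rounds in $G$. Theorem~\ref{thm:main} therefore gives
the following.

\begin{corollary}
Let $\cC$ have bounded merge-width, and suppose that it does not
transduce the class of all path powers. For every fixed $r$, minimum
distance-$r$ dominating set on $\cC$ has a deterministic constant-factor
approximation in a constant number of $\LOCAL$ rounds.
\end{corollary}

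\end{document}
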